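# North steps and nestings by a single insertion rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rubey proved that partially directed walks in the wedge $|y|\le x$ ending on its lower boundary are in bijection with perfect matchings. North steps become nestings, the parity of the area becomes the parity of the number of crossings, the last descent determines the partner of 1, and factors are preserved. We give a short, self-contained bijective proof of the whole statement. It uses one rule for inserting an arc into a matching and one lemma about that rule.

## 1. Introduction

A *walk* starts at the origin, takes unit east, north and south steps, never has a north step next to a south step, and stays in the wedge $|y|\le x$. Its *area* is the number of full unit squares of the wedge lying under its east steps. A walk is *complete* if it ends on the line $y=-x$. Its *last descent* is then the run of south steps after its last east step.

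A *matching* of a finite set of integers is a partition of that set into *arcs* $(l,r)$ with $l<r$. The point $l$ is an *opener* and $r$ is a *closer*; these are the two *types* of points. The arc passes *over* $x$ if $l<x<r$. Two arcs $(l,r)$ and $(l',r')$ form a *nesting* if $l<l'<r'<r$, and a *crossing* if $l<l'<r<r'$. We write $\operatorname{ne}$ and $\operatorname{cr}$ for the numbers of nestings and crossings, and $[2n]=\{1,\dots,2n\}$.

If $P$ is a complete walk and $Q$ is any walk, the product $PQ$ is $P$ followed by a translate of $Q$. The product $\mu\nu$ of two matchings is $\mu$ with $\nu$ placed entirely to its right. A nonempty complete walk or matching is *prime* if it is not a product of two nonempty ones. Cutting wherever possible gives its *prime factorization*.

**Theorem 1** (Rubey [5, Theorem 1.3]). *There are bijections $\Phi$, for all $n$, from complete walks with $n$ east steps to matchings of $[2n]$, such that:*

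1. *the number of north steps of $P$ is $\operatorname{ne}\Phi(P)$;*
2. *the area of $P$ is congruent to $\operatorname{cr}\Phi(P)$ modulo 2;*
3. *if the last descent of $P$ has length $M-1$, then $\Phi(P)$ matches $1$ with $M$;*
4. *if $P$ has prime factorization $P_1\cdots P_s$, then $\Phi(P)$ has prime factorization $\Phi(P_s)\cdots\Phi(P_1)$.*

### Previous proofs

The equidistribution in part 1 was discovered by Janse van Rensburg, Prellberg and Rechnitzer from the generating function they had obtained by the iterated kernel method [2]; see [5] for the history. I know of two bijective proofs.

Rubey [5] first encodes matchings as weighted Dyck paths. He transforms these paths by five local rules, controls the order of the rules with an automaton, and follows the statistics and factors through the rules.

Poznanović [4] works directly with matchings and proves parts 1, 3 and 4. Her recursion has three cases, according as the first two arcs are disjoint, crossed or nested. The last two cases use different rearrangements of the arcs, each with its own count of nestings. The count in the nested case is the longest and splits into two further subcases.

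### What is new

Both proofs work with complete walks and distinguish the first arc of the matching. This breaks the symmetry between north and south. We instead let the walk end at any point $(n,k-n)$ of the wedge and maintain the invariant

$$
\text{north steps}\;=\;\text{nestings}\;+\;\text{closers among the first $k$ points}.
$$

As an enumerative statement, this is parts 1 and 3 with the last east step and the first arc erased. Its advantage is that a northward run can now be handled by the *mirror image* of the operation for a southward run.

The southward operation is, up to erasing the first arc, Poznanović's rearrangement for her easier, crossed case. By symmetry, her nested case is no longer needed. Neither are Dyck paths, local rules or an automaton. The one count that remains gives crossings together with nestings, so part 2 takes two more sentences. The resulting bijection differs from both earlier ones (Section 4).

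Two other ideas are borrowed. Walks with a free endpoint are built column by column in [2], where the symmetry of the wedge is also used. Counting nestings and crossings closer by closer is the standard device behind the path encodings of matchings [1, 3]. The proof below uses no result from these papers.

## 2. Inserting an arc

Let $a\ne b$ be points of $[2n]$, and let $\mu$ be a matching of $[2n]\setminus\{a,b\}$. Call the points and arcs of $\mu$ *old*. We construct a matching $\nu$ of $[2n]$.

> **Insertion rule.** Suppose $a<b$. Let $l_1<\dots<l_h$ be the openers of the arcs over $a$, where possibly $h=0$, and put $l_{h+1}=a$. For each $i\le h$, move the left end of the arc at $l_i$ to $l_{i+1}$. Then add the arc $(l_1,b)$.
>
> If $a>b$, do the same with left and right interchanged.

Every old point keeps its type. The smaller of $a,b$ becomes an opener, and the larger becomes a closer.

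**Lemma 2.** *For fixed $a\in[2n]$, the map $(b,\mu)\mapsto\nu$ is a bijection onto the matchings of $[2n]$. Moreover,*

$$
\begin{aligned}
\operatorname{ne}\nu-\operatorname{ne}\mu&=\#\{\text{old points between $a$ and $b$ of the same type as $b$}\},\\
\operatorname{cr}\nu-\operatorname{cr}\mu&=\#\{\text{arcs of $\mu$ over $b$}\}.
\end{aligned}
$$

*Proof.* Reflection preserves $\operatorname{ne}$ and $\operatorname{cr}$ and exchanges the two types. So it suffices to show that the pairs with $a<b$ correspond bijectively to the matchings in which $a$ is an opener, and to prove the formulas for these pairs.

Given a matching in which $a$ is an opener, list as $l_1<\dots<l_{h+1}=a$ the points $\le a$ whose partners are $>a$. Let $b$ be the partner of $l_1$. Delete the arc $(l_1,b)$ and move each left end $l_{i+1}$ back to $l_i$. This is the inverse of the rule.

For the formulas, assign each nesting or crossing to the smaller of its two closers. Thus, for an arc $(l,r)$, each arc over $r$ gives $r$ a nesting if it opens before $l$, and a crossing otherwise.

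For a closer $r<a$, neither its partner nor the set of openers of the arcs over $r$ changes. So its counts do not change.

Among the arcs that close after $a$, the old ones open in the same order as before, and the new one opens first. Each old arc also passes over the same points to the right of $a$ as before. Hence an old closer $r>a$ gains one nesting if $r<b$, and its counts are otherwise unchanged. The new closer $b$ receives no nestings, and one crossing from each arc over it. ∎

## 3. The bijection

For a walk $P$ with $n$ east steps, let $k_i$ be the value of $x+y$ at its last point on the line $x=i$. This identifies walks with integer sequences

$$
P=(k_0,k_1,\dots,k_n),\qquad 0\le k_i\le 2i .
$$

The walk is complete if and only if $k_n=0$. Its $i$th east step has $k_{i-1}$ full squares under it and ends at a point with $x+y=k_{i-1}+1$. Therefore

$$
\operatorname{area}P=\sum_{i=1}^n k_{i-1},
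\qquad
\operatorname{north}P=\sum_{i=1}^n\max(k_i-k_{i-1}-1,\,0).
$$

**Definition of $\Phi$.** The empty walk goes to the empty matching. For $n\ge1$, write $P'=(k_0,\dots,k_{n-1})$, $j=k_{n-1}$ and $k=k_n$. Put

$$
a=\max(k,1),\qquad b=\text{the $(j+1)$st smallest element of }[2n]\setminus\{a\}.
$$

Copy $\Phi(P')$ onto $[2n]\setminus\{a,b\}$, preserving the order of the points, and apply the insertion rule. The result is $\Phi(P)$. Note that exactly $j$ old points lie to the left of $b$.

Let $c_k(\nu)$ denote the number of closers of $\nu$ that are at most $k$.

**Proposition 3.** *For $0\le k\le 2n$, the map $\Phi$ is a bijection from the walks ending at $(n,k-n)$ to the matchings of $[2n]$. If $\nu=\Phi(P)$, then*

$$
\operatorname{north}P=\operatorname{ne}\nu+c_k(\nu),
\qquad
\operatorname{area}P\equiv\operatorname{cr}\nu \pmod 2 .
$$

*Proof.* We use induction on $n$; the case $n=0$ is trivial.

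*Bijectivity.* The value of $k$ fixes $a$. Choosing $j\in\{0,\dots,2n-2\}$ is the same as choosing $b\ne a$. Given $j$, choosing $P'$ is by induction the same as choosing a matching of $[2n]\setminus\{a,b\}$. Now apply Lemma 2.

*North steps.* Since $1$ is never a closer, $c_k(\nu)=c_a(\nu)$. Also, $P$ has $\max(k-j-1,0)=\max(a-j-1,0)$ more north steps than $P'$.

Suppose there are $u$ old openers and $v$ old closers between $a$ and $b$. The number $c_j(\Phi(P'))$ counts the old closers to the left of $b$. Together with Lemma 2, this gives the following changes on passing from $P'$ to $P$.

| | $b$ | change in $\operatorname{ne}$ | $c_a(\nu)-c_j(\Phi(P'))$ | new north steps |
|---|---|---|---|---|
| $a<b$ | $j+2$ | $v$ | $-v$ | $0$ |
| $a>b$ | $j+1$ | $u$ | $v+1$ | $a-b=u+v+1$ |

In each row, the last entry is the sum of the two before it. This proves the first formula.

*Parity.* The area increases by $j$, and by Lemma 2 the number of crossings increases by the number of old arcs over $b$. These two numbers have the same parity, because the $j$ old points to the left of $b$ are the openers of those arcs together with points matched among themselves. ∎

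**Proof of Theorem 1.** Taking $k=0$ in Proposition 3 gives bijectivity and parts 1 and 2.

For part 3, the last insertion for a complete walk has $a=1$ and $b=k_{n-1}+2$. No arc passes over $1$, so it simply adds the arc $(1,b)$. The last descent has length $k_{n-1}+1=b-1$.

For part 4, we show by induction on $n$ that

$$
\Phi(PQ)=\Phi(Q)\,\Phi(P)
$$

for every complete walk $P$ and every walk $Q=(k_0,\dots,k_n)$. The case $n=0$ is trivial. The sequence of $PQ$ is that of $P$, which ends in $0=k_0$, followed by $k_1,\dots,k_n$. So the last insertion for $PQ$ uses the same points $a,b\le 2n$ as the last insertion for $Q$. By induction it is applied to a copy of $\Phi(Q')\Phi(P)$, in which $\Phi(P)$ occupies the points after $2n$. No arc of $\Phi(P)$ passes over $a$. Hence the insertion leaves $\Phi(P)$ alone and turns $\Phi(Q')$ into $\Phi(Q)$.

Thus $\Phi$ is a size-preserving bijection from complete walks to matchings that reverses products. Its inverse then reverses products as well, so primes correspond to primes. Part 4 follows. ∎

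## 4. An example

The complete walk $\mathrm{EENESSENNESSSSSS}$ has sequence $(0,1,3,2,5,0)$. It has 3 north steps, area 11 and a last descent of length 6. The five insertions are as follows.

| $i$ | $a$ | $b$ | $\mu$ | $\nu$ | $\operatorname{ne}\nu+c_{k_i}(\nu)$ |
|---|---|---|---|---|---|
| 1 | 1 | 2 | empty | (1,2) | 0 + 0 |
| 2 | 3 | 2 | (1,4) | (1,3)(2,4) | 0 + 1 |
| 3 | 2 | 5 | (1,4)(3,6) | (1,5)(2,4)(3,6) | 1 + 0 |
| 4 | 5 | 3 | (1,7)(2,6)(4,8) | (1,6)(2,5)(3,8)(4,7) | 2 + 1 |
| 5 | 1 | 7 | (2,8)(3,6)(4,10)(5,9) | (1,7)(2,8)(3,6)(4,10)(5,9) | 3 + 0 |

The final matching has 3 nestings and 7 crossings, and it matches 1 with 7, as Theorem 1 requires. The bijections of [4] and [5] both send this walk to $(1,7)(2,9)(3,6)(4,8)(5,10)$, so $\Phi$ differs from each of them.

## References

[1] P. Flajolet, Combinatorial aspects of continued fractions, *Discrete Math.* 32 (1980), 125–161.

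[2] E. J. Janse van Rensburg, T. Prellberg and A. Rechnitzer, Partially directed paths in a wedge, *J. Combin. Theory Ser. A* 115 (2008), 623–650; arXiv:math/0609834.

[3] A. Kasraoui and J. Zeng, Distribution of crossings, nestings and alignments of two edges in matchings and partitions, *Electron. J. Combin.* 13 (2006), #R33.

[4] S. Poznanović, A bijection between partially directed paths in the symmetric wedge and matchings, *Ann. Comb.* 15 (2011); arXiv:0803.4233.

[5] M. Rubey, Nestings of matchings and permutations and north steps in PDSAWs, *Proceedings of FPSAC 2008*, DMTCS Proceedings; arXiv:0712.2804.
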